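# Wigner's theorem in arbitrary Banach spaces: rigidity and Hyers–Ulam stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be arbitrary real or complex Banach spaces, and measure distance up to phase by $d(x,x')=\min_{|\lambda|=1}\|x-\lambda x'\|$. We prove that every surjection $X\to Y$ preserving $d$ up to an additive error $\varepsilon$ lies within $d$-distance $8\varepsilon$ of a linear or conjugate-linear isometry. The same holds modulo the $n$-th roots of unity, with a constant of optimal order $n$. We deduce Wigner's theorem in its original projective form for all normed spaces: a surjection between projective spaces that preserves the directed gap between lines is induced by a linear or conjugate-linear isometry. No assumption on smoothness, convexity, separability or dimension is made.

## 1. Introduction

Throughout, $G$ is the circle group $\mathbb T$ or the group $G_n$ of $n$-th roots of unity, $n\ge2$. The scalar field is $\mathbb K=\mathbb R$ if $G=\{\pm1\}$, and $\mathbb K=\mathbb C$ otherwise. We call $G$ *full* if it is $\{\pm1\}$ or $\mathbb T$. The letters $X,Y$ denote nonzero normed spaces over $\mathbb K$. On each of them put
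$$d(x,x')=\min_{\lambda\in G}\|x-\lambda x'\|.$$
This is the quotient metric of $X/G$. A *symmetry* $U:X\to Y$ is a surjective isometry that is linear or, if $\mathbb K=\mathbb C$, possibly conjugate-linear.

For Hilbert spaces and full $G$, Wigner's theorem shows that a surjection $f$ with $f(0)=0$ and
$$d(f(x),f(x'))=d(x,x')\qquad(x,x'\in X)\tag{1}$$
is a symmetry multiplied by a $G$-valued function. For normed spaces, most work concerns the stronger equation
$$\{\|f(x)-\lambda f(x')\|:\lambda\in G\}=\{\|x-\lambda x'\|:\lambda\in G\}.\tag{2}$$
Maksa and Páles [17] asked for its solutions when $G=\{\pm1\}$ and when $G=G_n$.

### Previous results

*Real spaces.* Tan and Huang [24] found the surjective solutions of (2) when $X$ is smooth, of $\mathcal L^\infty(\Gamma)$-type, or $\ell^1(\Gamma)$. Ilišević, Omladič and Turnšek [13] did so for all real normed spaces, and Huang and Tan [11] treated (1).

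*Complex spaces.* For $G=\mathbb T$, Huang, Liu and Wang [10] found the surjective solutions of (2) when $X$ is smooth. The recent paper [6] describes the complex case as much less understood. There is also a paper [12] on equation (1) in complex spaces, which I have not been able to consult. I claim no priority for whatever part of Corollary 1(b) below it contains.

*Stability.* For ordinary isometries, the Hyers–Ulam problem was solved by Gevirtz [8], building on work of Gruber. The sharp constant is due to Omladič and Šemrl [20]. For approximate solutions of (2) in real spaces, Dai, Que, Sun and Zheng [5] proved a weak stability inequality for weak\*-exposed functionals. I know of no earlier stability theorem for (1) in general Banach spaces.

*Projective spaces.* Wigner- and Uhlhorn-type theorems are known for smooth spaces. They are formulated through semi-inner products [14] or, in dimension at least three, through Birkhoff–James orthogonality [1, 3, 15].

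### New results

An *$\varepsilon$-correspondence* is a set $R\subset X\times Y$ that is invariant under $G\times G$, projects onto both factors, and satisfies
$$|d(y,y')-d(x,x')|\le\varepsilon\qquad\text{for all }(x,y),(x',y')\in R.$$
Put $c_G=2$ if $G$ is full, and $c_G=n+1$ if $G=G_n$ with $n\ge3$.

**Theorem A.** *Let $R$ be an $\varepsilon$-correspondence between Banach spaces $X$ and $Y$. There is a symmetry $U:X\to Y$ such that*
$$d(y,Ux)\le 4c_G\,\varepsilon\qquad\text{for all }(x,y)\in R.$$
*For $\varepsilon=0$, completeness is not needed.*

For full $G$ the bound is $8\varepsilon$; I do not claim that $8$ is optimal. For $G_n$, linear growth in $n$ is necessary (Example 6).

**Corollary 1.**

(a) *Let $X,Y$ be Banach spaces, and let $f:X\to Y$ satisfy $|d(f(x),f(x'))-d(x,x')|\le\varepsilon$. Suppose that every point of $Y$ is within $d$-distance $\rho\ge0$ of some point of $f(X)$. Then some symmetry $U$ satisfies $d(f(x),Ux)\le4c_G(\varepsilon+2\rho)$ for all $x$.*

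(b) *Every surjective solution of (1) or (2) between normed spaces has the form $f(x)=\sigma(x)Ux$, where $\sigma:X\to G$ and $U$ is a symmetry.*

(c) *If $X,Y$ are Banach spaces and the Gromov–Hausdorff distance between $X/G$ and $Y/G$ is finite, then there is a symmetry $X\to Y$.*

For (a), apply Theorem A to the $(\varepsilon+2\rho)$-correspondence $\{(\lambda x,y):\lambda\in G,\ d(f(x),y)\le\rho\}$. Part (b) is the case $\varepsilon=\rho=0$. It answers the roots-of-unity question of Maksa and Páles for surjective maps. In (c), the hypothesis says exactly that an $\varepsilon$-correspondence exists for some $\varepsilon$.

Wigner's original theorem concerns lines rather than vectors. Let $\mathbb P(X)$ be the set of one-dimensional subspaces of $X$. The *directed gap* [16, IV.§2] between two lines is
$$\delta(\ell,m)=\operatorname{dist}(x,m),\qquad x\in\ell,\ \|x\|=1.$$
In a Hilbert space, $1-\delta(\ell,m)^2$ is the transition probability. So for Hilbert spaces the next statement is exactly Wigner's theorem.

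**Theorem B.** *Let $X,Y$ be arbitrary normed spaces, both real or both complex. Let $F:\mathbb P(X)\to\mathbb P(Y)$ be a surjection with $\delta(F\ell,Fm)=\delta(\ell,m)$ for all $\ell,m$. Then there is a symmetry $U$ with $F\ell=U(\ell)$ for all $\ell$.*

Finally, equation (2) with $G=\{\pm1\}$ has been studied on unit spheres one class of spaces at a time; see [6] and its references. A short independent argument reduces this problem to Tingley's problem on extending isometries between unit spheres.

**Theorem C.** *Let $X,Y$ be real normed spaces, and let $f:S_X\to S_Y$ be a surjection between their unit spheres satisfying (2) with $G=\{\pm1\}$. Then $\sigma f$ is a surjective isometry $S_X\to S_Y$ for some $\sigma:S_X\to\{\pm1\}$.*

The preprint [21] gives a positive solution to Tingley's problem. Granting that result, $\sigma f$ extends to a linear isometry whenever $X,Y$ are Banach spaces. None of our proofs uses [21].

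### Method

Away from the origin, $X/\{\pm1\}$ is locally isometric to $X$, so the Mazur–Ulam midpoint argument is available. This fails for $X/\mathbb T$, which is curved. However, $X/\mathbb T$ becomes flat at infinity, and there a correspondence has a real-linear part. A Legendre transform of the distance from infinity carries this linear information back to finite points. As a result, *every* functional on $Y$ has a counterpart on $X$ (Proposition 5).

The idea of obtaining functionals from distant points goes back to Figiel and is used in [4, 5, 24]. For phase-isometries, [5, 24] obtain only the weak\*-exposed functionals. In a space such as $\ell^\infty$, the moduli of those functionals carry no information about relative phases.

## 2. Preliminaries

The proof of Theorem A uses three published theorems.

**(W)** (Wigner; see [2, 7, 22].) Let $g:M\to N$ be a map between finite-dimensional inner product spaces over $\mathbb K$, with $|(g(x)\mid g(x'))|=|(x\mid x')|$ for all $x,x'$. Then $g$ is a linear or conjugate-linear isometry multiplied by a unimodular function.

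**(M)** (Mankiewicz [18].) An isometry from an open ball of a real normed space onto an open ball of another extends to a surjective affine isometry between the spaces.

**(SV)** (Šemrl–Väisälä [23], extending [8, 20].) Let $s:E\to E'$ be a map between real Banach spaces. Suppose that $s(0)=0$, that $\big|\|s(a)-s(a')\|-\|a-a'\|\big|\le\varepsilon$ for all $a,a'$, and that $\sup_{b\in E'}\operatorname{dist}(b,s(E))<\infty$. Then there is a surjective linear isometry $L$ with $\|s(a)-La\|\le2\varepsilon$ for all $a$.

**Lemma 2.** *Let $E,E'$ be real Banach spaces. Suppose that $S\subset E\times E'$ projects onto both factors, and that $\big|\|b-b'\|-\|a-a'\|\big|\le\varepsilon$ for all $(a,b),(a',b')\in S$. Then there is a surjective linear isometry $L:E\to E'$ with*
$$\|b-b'-L(a-a')\|\le2\varepsilon\qquad\text{for all }(a,b),(a',b')\in S.$$

*Proof.* Let $s:E\to E'$ have its graph in $S$. Its range is $\varepsilon$-dense, so (SV) applies to $w\mapsto s(a'+w)-s(a')$ for every $a'$. Any two such maps, for different $s$ and $a'$, differ by a bounded function. Hence they all give the same $L$. If $a\ne a'$, choose $s$ with $s(a)=b$ and $s(a')=b'$. If $a=a'$, then $\|b-b'\|\le\varepsilon$. ∎

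For $\varphi\in X^*$ and $x,x'\in X$, define
$$\langle\varphi,x\rangle=\max_{\lambda\in G}\operatorname{Re}\varphi(\lambda x),\qquad h(x,x')=\sup_{\|\varphi\|\le1}|\langle\varphi,x\rangle-\langle\varphi,x'\rangle|.$$
The pairing is positively homogeneous in each variable and weak\* continuous in $\varphi$. It is nonnegative, since $0\in\operatorname{conv}G$. Its supremum over the unit ball in one variable is the norm of the other variable. For full $G$ it equals $|\varphi(x)|$.

**Lemma 3.** $h\le d\le c_Gh$.

*Proof.* The first inequality is clear. For the second, we first show that
$$\operatorname{dist}(\mu,G)\le(c_G-1)(1-|\mu|)\qquad(\mu\in\operatorname{conv}G).\tag{3}$$
This is obvious for full $G$. For $G_n$ with $n\ge 3$, put $\zeta=e^{2\pi i/n}$ and $s=|1-\zeta|\ge4/n$. Using the symmetries of the regular polygon, assume that $\mu=a+b\zeta$ with $a\ge b\ge0$ and $a+b\le1$. Then
$$|\mu|^2=(a+b)^2-abs^2\le(a+b-bs^2/4)^2.$$
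Therefore
$$1-|\mu|\ge(1-a-b)+\frac{bs^2}{4}\ge\frac{(1-a-b)+bs}{n}\ge\frac{|1-\mu|}{n},$$
which proves (3).

Now assume $\|x\|\ge\|x'\|$. By Hahn–Banach,
$$\operatorname{dist}\big(x,(\operatorname{conv}G)x'\big)=\sup_{\|\varphi\|\le1}\big(\operatorname{Re}\varphi(x)-\langle\varphi,x'\rangle\big)\le h(x,x').$$
Choose $\mu\in\operatorname{conv}G$ with $\|x-\mu x'\|\le h(x,x')$. Then $(1-|\mu|)\|x'\|\le\|x\|-\|\mu x'\|\le h(x,x')$. By (3),
$$d(x,x')\le\|x-\mu x'\|+\operatorname{dist}(\mu,G)\|x'\|\le c_Gh(x,x').\qquad∎$$

For a vector $a$, put $V(a)=\mathbb R\,ia$ if $G=\mathbb T$, and $V(a)=\{0\}$ if $G$ is finite.

**Lemma 4 (flatness at infinity).** *If $\|a_k\|\to\infty$ and the sequences $(w_k),(w_k')$ are bounded, then*
$$d(a_k+w_k,a_k+w_k')-\operatorname{dist}(w_k-w_k',V(a_k))\to0.$$

*Proof.* Let $C$ bound both sequences, and let $\lambda_k\in G$ attain the first distance. That distance is at most $2C$, so $|1-\lambda_k|\,\|a_k\|\le4C$. If $G$ is finite, then $\lambda_k=1$ for large $k$, and we are done.

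Let $G=\mathbb T$. For any real sequence $\theta_k=O(1/\|a_k\|)$,
$$\|a_k+w_k-e^{i\theta_k}(a_k+w_k')\|=\|w_k-w_k'-i\theta_ka_k\|+o(1).$$
We have just seen that the left norm is minimized by a sequence $\theta_k$ of this size. The same is true of the right norm, since any minimizer satisfies $|\theta_k|\,\|a_k\|\le4C$. Hence the two minima differ by $o(1)$. ∎

## 3. Transfer of functionals

**Proposition 5.** *Let $R$ be an $\varepsilon$-correspondence between normed spaces $X,Y$. For every $\psi\in Y^*$ there is $\varphi\in X^*$ with $\|\varphi\|\le\|\psi\|$ and*
$$|\langle\psi,y\rangle-\langle\varphi,x\rangle|\le4\varepsilon\|\psi\|\qquad\text{for all }(x,y)\in R.\tag{4}$$

*Proof.* In Steps 1–4, assume that $\|\psi\|=1=\psi(e)$ for some unit vector $e$. Put $b_k=ke$, and choose $a_k$ with $(a_k,b_k)\in R$. Choose also $(0,y_0),(x_0,0)\in R$. Since $\big|\|a_k\|-d(b_k,y_0)\big|\le\varepsilon$, the sequence $\|a_k\|-k$ is bounded.

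**Step 1: the linear part at infinity.** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $E$ be the ultraproduct of the real normed spaces $X/V(a_k)$. It is a real Banach space. Its elements are the classes $[w_k]$ of bounded sequences in $X$, with
$$\|[w_k]\|=\lim_{\mathcal U}\operatorname{dist}(w_k,V(a_k)).$$
Write $[x]$ for the class of a constant sequence. Define $E'$ in the same way from $Y$ and $(b_k)$. Put
$$S=\{([w_k],[v_k]):\ (w_k),(v_k)\text{ bounded},\ (a_k+w_k,b_k+v_k)\in R\text{ for all }k\}.$$

Given a bounded sequence $(w_k)$, choose $p_k$ with $(a_k+w_k,p_k)\in R$. Then $d(p_k,b_k)\le\|w_k\|+\varepsilon$. After multiplying each $p_k$ by a suitable element of $G$, the sequence $v_k=p_k-b_k$ is bounded. Thus $S$ projects onto $E$, and likewise onto $E'$.

By Lemma 4, $S$ satisfies the hypotheses of Lemma 2. Let $L:E\to E'$ be the resulting linear isometry.

**Step 2: definition of $\varphi$.** The functional $\operatorname{Re}\psi$ vanishes on every $V(b_k)$. Hence
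$$\Psi([v_k])=\lim_{\mathcal U}\operatorname{Re}\psi(v_k)$$
defines a functional of norm at most one on $E'$. Put $\Phi=\Psi\circ L$. Let $\varphi\in X^*$ be the functional with $\operatorname{Re}\varphi(x)=\Phi([x])$. Then $\|\varphi\|\le1$.

By Lemma 2, any two values of $\Psi(\beta)-\Phi(\alpha)$ on $S$ differ by at most $2\varepsilon$. So there is $c\in\mathbb R$ with
$$|\Psi(\beta)-\Phi(\alpha)-c|\le\varepsilon\qquad((\alpha,\beta)\in S).\tag{5}$$

**Step 3: distances from infinity.** Define $H:E\to\mathbb R$ and $H':E'\to\mathbb R$ by
$$H([w_k])=\lim_{\mathcal U}(\|a_k+w_k\|-k),\qquad H'([v_k])=\lim_{\mathcal U}(\|b_k+v_k\|-k).$$
These limits are finite. They do not depend on the representatives, by Lemma 4 and the inequality $\big|\|p\|-\|q\|\big|\le d(p,q)$.

Since $\|b_k+v_k\|\ge k+\operatorname{Re}\psi(v_k)$, we have $H'\ge\Psi$, with equality at $0$. Thus
$$\inf_{E'}(H'-\Psi)=0.$$
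Put $m=\inf_E(H-\Phi)\in[-\infty,\infty)$.

Fix $(x,y)\in R$. For $\alpha=[w_k]$ we have
$$\lim_{\mathcal U}\big(d(a_k+w_k,x)-k\big)=\min_{\lambda\in G}H(\alpha-[\lambda x]).$$
Indeed, the functions $\lambda\mapsto\|a_k+w_k-\lambda x\|-k$ are uniformly bounded and uniformly Lipschitz on the compact set $G$, so they converge uniformly along $\mathcal U$. The analogous formula holds in $Y$. Since $R$ is an $\varepsilon$-correspondence,
$$\Big|\min_{\lambda\in G} H(\alpha-[\lambda x])-\min_{\lambda\in G} H'(\beta-[\lambda y])\Big|\le\varepsilon\qquad((\alpha,\beta)\in S).\tag{6}$$

**Step 4: the Legendre transform.** Set
$$P(\alpha)=\min_{\lambda\in G} H(\alpha-[\lambda x])-\Phi(\alpha),\qquad Q(\beta)=\min_{\lambda\in G} H'(\beta-[\lambda y])-\Psi(\beta).$$
Interchange the infima over $\alpha$ and $\lambda$, and translate $\alpha$ by $[\lambda x]$. Doing the same for $Q$, we obtain
$$\inf_EP=m-\langle\varphi,x\rangle,\qquad\inf_{E'}Q=-\langle\psi,y\rangle.$$
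By (5) and (6), $|P(\alpha)-Q(\beta)-c|\le2\varepsilon$ on $S$. Since $S$ projects onto both factors, $m$ is finite and
$$|\langle\psi,y\rangle-\langle\varphi,x\rangle+m-c|\le2\varepsilon.\tag{7}$$

The number $m-c$ does not depend on $(x,y)$, and the pairings are nonnegative. Applying (7) to $(0,y_0)$ gives $m-c\le2\varepsilon$. Applying it to $(x_0,0)$ gives $m-c\ge-2\varepsilon$. Now (7) implies (4).

**Step 5: arbitrary $\psi$.** Consider the pairs $(\varphi,\psi)$ in the product $B_{X^*}\times B_{Y^*}$ of the dual unit balls for which $|\langle\psi,y\rangle-\langle\varphi,x\rangle|\le4\varepsilon$ on $R$. They form a weak\* compact set, whose projection to $B_{Y^*}$ is therefore weak\* closed.

By Steps 1–4 and scaling, this projection contains every norm-attaining functional in $B_{Y^*}$. Such functionals are weak\* dense in $B_{Y^*}$, because a norm-preserving extension of the restriction of $\psi$ to a finite-dimensional subspace attains its norm. So the projection is all of $B_{Y^*}$. Scaling from norm one completes the proof. ∎

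## 4. Proof of Theorem A

### 4.1. Removing the error

Call $(\varphi,\psi)\in X^*\times Y^*$ *matched* if $\langle\psi,y\rangle-\langle\varphi,x\rangle$ is bounded on $R$. By Proposition 5, applied to $R$ and to its inverse, every functional on either space belongs to a matched pair.

If $\varphi$ and $\varphi'$ are both matched with $\psi$, then $\langle\varphi,\cdot\rangle-\langle\varphi',\cdot\rangle$ is bounded and positively homogeneous, hence zero. The same holds with the spaces interchanged. It follows that every matched pair satisfies $\|\varphi\|=\|\psi\|$ and (4).

Given $x\in X$, choose $y_k$ with $(kx,y_k)\in R$. For every matched pair,
$$|\langle\psi,y_k/k\rangle-\langle\varphi,x\rangle|\le4\varepsilon\|\psi\|/k.$$
By Lemma 3, $(y_k/k)$ is $d$-Cauchy. If $Y$ is complete, it has a $d$-limit $g(x)$: take a subsequence with summable successive $d$-distances, and adjust the phases to make it Cauchy in norm. If $\varepsilon=0$, all terms lie in a single orbit, and we take $g(x)=y_1$ without using completeness.

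Passing to the limit gives
$$\langle\psi,g(x)\rangle=\langle\varphi,x\rangle\quad\text{for all matched pairs},\qquad d(g(x),g(x'))=d(x,x').\tag{8}$$
In particular, $\|g(x)\|=\|x\|$. The same construction for the inverse of $R$ gives a map $g':Y\to X$ with $h(g(g'(y)),y)=0$. Hence $G\,g(X)=Y$.

By (4) and (8), $h(y,g(x))\le4\varepsilon$ for $(x,y)\in R$. Lemma 3 then gives
$$d(y,g(x))\le4c_G\varepsilon\qquad((x,y)\in R).$$
It remains to find a symmetry $U$ with $Ux\in G\,g(x)$ for all $x$.

### 4.2. Full groups

Here (8) says that $|\psi(g(x))|=|\varphi(x)|$ for all matched pairs. A vector belongs to the span of finitely many vectors exactly when every functional annihilating them annihilates it. Therefore
$$x\in\operatorname{span}\{x_1,\dots,x_r\}\iff g(x)\in\operatorname{span}\{g(x_1),\dots,g(x_r)\}.$$
Let $M\subset X$ be a finite-dimensional subspace. Since $G\,g(X)=Y$, the set $N=G\,g(M)$ is a finite-dimensional subspace of $Y$.

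Choose $\varphi_1,\dots,\varphi_r\in X^*$ separating the points of $M$, and choose matched functionals $\psi_1,\dots,\psi_r$. The formulas
$$(x\mid x')=\sum_j\varphi_j(x)\overline{\varphi_j(x')},\qquad(y\mid y')=\sum_j\psi_j(y)\overline{\psi_j(y')}$$
define inner products on $M$ and $N$. Their norms satisfy $|g(x)|=|x|$.

Fix $0\ne x\in M$. Extend $(\,\cdot\mid x)$ to a functional $\varphi\in X^*$, and let $\psi$ be matched with it. Write $\psi|_N=(\,\cdot\mid q)$ with $q\in N$. Then
$$|(g(x')\mid q)|=|(x'\mid x)|\le|g(x')|\,|x|\qquad(x'\in M).$$
Since $N=G\,g(M)$, this gives $|q|\le|x|$. Taking $x'=x$, we have equality in the Cauchy–Schwarz inequality, so $q\in G\,g(x)$. Hence
$$|(g(x')\mid g(x))|=|(x'\mid x)|\qquad(x,x'\in M).$$
By (W), there is an injective linear or conjugate-linear map $U_M:M\to Y$ with $U_Mx\in G\,g(x)$ for all $x\in M$.

If $X$ is finite-dimensional, take $U=U_X$. Otherwise, fix a two-dimensional subspace $M_0$ and a nonzero $u\in M_0$. For $M\supset M_0$, multiply $U_M$ by an element of $G$ so that $U_Mu=g(u)$.

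If $M_0\subset M\subset M'$, then $U_{M'}x=\gamma(x)U_Mx$ for nonzero $x\in M$, with $\gamma(x)\in G$. For linearly independent $x,x'$, additivity gives $\gamma(x)=\gamma(x+x')=\gamma(x')$. Since $\dim M\ge2$, the function $\gamma$ is constant, and $\gamma(u)=1$. So the maps $U_M$ are restrictions of a single map $U$, which is linear or conjugate-linear according to the type of $U_{M_0}$.

In either case $\|Ux\|=\|g(x)\|=\|x\|$ and $U(X)=G\,g(X)=Y$.

### 4.3. Roots of unity

Let $G=G_n$ with $n\ge3$, and put $\zeta=e^{2\pi i/n}$. For $x\ne0$, put $r_x=|1-\zeta|\,\|x\|/10$. If $p,q$ lie in the open ball $B(x,r_x)$ and $1\ne\lambda\in G$, then
$$\|p-\lambda q\|\ge8r_x>\|p-q\|.$$
Thus the quotient map identifies $B(x,r_x)$ isometrically with the corresponding ball of $X/G$. The same holds for $B(g(x),r_x)$ in $Y$.

The map $g$ induces a surjective isometry $X/G\to Y/G$, and hence an isometry between these two balls. By (M), there is a surjective real-affine isometry $A_x:X\to Y$ with $A_xp\in G\,g(p)$ on $B(x,r_x)$.

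A nonempty open set cannot be covered by finitely many proper closed affine subspaces. So if $B(x,r_x)$ meets $B(x',r_{x'})$, then $A_x=\lambda A_{x'}$ for a single $\lambda\in G$. Since $X\setminus\{0\}$ is connected, all the $A_x$ are $G$-multiples of one map $U$. Then $Up\in G\,g(p)$ for all $p\ne0$. In particular $\|Up\|=\|p\|$, so $U0=0$ and $U$ is real-linear.

We have $U(\zeta p)\in G\,Up$ for every $p$. The same covering argument gives a single $\eta\in G$ with $U(\zeta p)=\eta Up$ for all $p$. Taking the norm of $U(p-\zeta p)$ shows that $|1-\eta|=|1-\zeta|$. Hence $\eta=\zeta$ or $\eta=\bar\zeta$. Since $1$ and $\zeta$ span $\mathbb C$ over $\mathbb R$, the map $U$ is linear or conjugate-linear. This completes the proof of Theorem A. ∎

**Example 6 (the order $n$ is optimal).** Let $X=Y=\mathbb C$ and $G=G_n$ with $n\ge3$. Consider the bijection
$$f(z)=z\exp\!\Big(\frac{i\pi}{n}\max\{1-|z|,0\}\Big).$$
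For two points with moduli $r$ and $r+t$, where $t\ge0$, we have
$$d^2=t^2+2r(r+t)(1-\cos\beta).$$
Here $\beta\in[0,\pi/n]$ is their angular distance modulo $2\pi/n$. The map $f$ changes $\beta$ by at most $(\pi/n)\min\{t,1\}$, and does not change it if $r\ge1$. So it changes $d^2$ by at most
$$2(1+t)(\pi/n)^2\min\{t,1\}\le4t(\pi/n)^2.$$
Both distances are at least $t$. Hence $f$ preserves $d$ up to $\varepsilon=2\pi^2/n^2$.

If a symmetry $U$ is at bounded $d$-distance from $f$, then $d(Uz,z)$ is bounded and homogeneous, hence zero. But
$$d(f(\tfrac12),\tfrac12)=\sin\frac{\pi}{4n}\ge\frac1{2n}=\frac{n}{4\pi^2}\,\varepsilon.$$
The optimal constant in Theorem A therefore lies between $n/(4\pi^2)$ and $4(n+1)$.

## 5. Proof of Theorem B

In this section $G$ is full. We show that distances to lines determine $h$, and that $h$ agrees with $d$ to first order away from the origin.

**Lemma 7.** *If $\dim X\ge2$, then*
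$$h(x,x')=\sup_{m\in\mathbb P(X)}|\operatorname{dist}(x,m)-\operatorname{dist}(x',m)|.$$

*Proof.* We have $\operatorname{dist}(x,m)=\sup\{|\varphi(x)|:\|\varphi\|\le1,\ \varphi|_m=0\}$. So the right side is at most $h(x,x')$.

Conversely, let $\|\varphi\|=1$ and $\eta>0$. Choose $v$ with $\varphi(v)=1$ and $\|v\|\le1+\eta$. Choose a line $m\subset\ker\varphi$ containing $x-\varphi(x)v$. Then
$$\operatorname{dist}(x',m)-\operatorname{dist}(x,m)\ge|\varphi(x')|-(1+\eta)|\varphi(x)|.$$
Let $\eta\to0$, take the supremum over $\varphi$, and repeat with $x$ and $x'$ interchanged. ∎

**Lemma 8.** *If $x\ne0$, then $d(x,x')\le h(x,x')+2d(x,x')^2/\|x\|$.*

*Proof.* Write $d=d(x,x')$, and assume $d>0$. Multiply $x'$ by a phase so that $v=x'-x$ has norm $d$.

We claim that some norm-one functional $\varphi$ satisfies $\varphi(v)=d$ and $\varphi(x)\in\mathbb R$. In the real case this is Hahn–Banach. In the complex case, the convex function $q(\theta)=\|v-i\theta x\|$ on $\mathbb R$ satisfies
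$$q(\theta)\ge\|x'-e^{i\theta}x\|-\tfrac12\theta^2\|x\|\ge q(0)-\tfrac12\theta^2\|x\|.$$
It therefore attains its minimum at $0$, that is, $\operatorname{dist}(v,\mathbb R\,ix)=d$. By the real Hahn–Banach theorem, there is a norm-one $\varphi$ with $\operatorname{Re}\varphi(v)=d$ and $\operatorname{Re}\varphi(ix)=0$. This proves the claim.

If $\varphi(x)\ge0$ or $\varphi(x)\le-d$, then $\big||\varphi(x')|-|\varphi(x)|\big|=d$, and we are done. Otherwise $-d<\varphi(x)<0$. Choose a norm-one $\chi$ with $\chi(x)=\|x\|$, and put
$$t=\frac{|\varphi(x)|}{|\varphi(x)|+\|x\|}\le\frac d{\|x\|},\qquad\varphi_t=(1-t)\varphi+t\chi.$$
Then $\|\varphi_t\|\le1$ and $\varphi_t(x)=0$. Hence
$$h(x,x')\ge|\varphi_t(x')|=|\varphi_t(v)|\ge(1-2t)d.\qquad∎$$

*Proof of Theorem B.* The map $F$ is injective, since $\delta(\ell,m)=0$ only when $\ell=m$. The one-dimensional case is trivial, so assume that both spaces have dimension at least two. Define
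$$R=\{(0,0)\}\cup\{(x,y):x\ne0,\ y\in F(\mathbb Kx),\ \|y\|=\|x\|\}.$$
This set is $G\times G$-invariant and projects onto both factors. For $(x,y)\in R$ and $m\in\mathbb P(X)$, we have $\operatorname{dist}(y,Fm)=\operatorname{dist}(x,m)$. By Lemma 7,
$$h(y,y')=h(x,x')\qquad\text{for all }(x,y),(x',y')\in R.$$

We show that also $d(y,y')=d(x,x')$. This is clear if $x$ or $x'$ is zero. Otherwise, adjust the phase of $x'$ so that $\|x-x'\|=d(x,x')=:D$. The segment $[x,x']$ avoids $0$, since otherwise $-x'$ would be closer to $x$ than $x'$ is. So the norm on this segment is bounded below by some $r>0$.

Divide the segment into $k$ equal parts by points $x_0=x,x_1,\dots,x_k=x'$. Choose $(x_j,y_j)\in R$ with $y_0=y$ and $y_k=y'$. Then $\|y_j\|\ge r$ and $h(y_j,y_{j+1})\le D/k$. Lemma 3 gives $d(y_j,y_{j+1})\le2D/k$, and Lemma 8 improves this to
$$d(y_j,y_{j+1})\le\frac Dk+\frac{8D^2}{rk^2}.$$
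Summing and letting $k\to\infty$ gives $d(y,y')\le d(x,x')$. The reverse inequality follows by using $F^{-1}$.

Thus $R$ is a $0$-correspondence. By Theorem A, there is a symmetry $U$ with $y\in G\,Ux$ for all $(x,y)\in R$. This means that $F\ell=U(\ell)$ for all $\ell$. ∎

**Remark 9.** In Theorem B as stated, the gap cannot be replaced by its symmetrization $\max\{\delta(\ell,m),\delta(m,\ell)\}$. If $\dim X=2$, then $\ell\mapsto\ell^\perp$ is a bijection $\mathbb P(X)\to\mathbb P(X^*)$. It preserves the symmetrized gap, because $\delta(\ell,m)=\delta(m^\perp,\ell^\perp)$ [16, Theorem IV.2.9]. But $X$ need not be isometric to $X^*$. For example, the $3$-norm on $\mathbb K^2$ is $C^2$ away from $0$, and the $3/2$-norm is not.

## 6. Proof of Theorem C

The case $\dim X=1$ is trivial, so let $\dim X\ge2$. The map $f$ induces a surjective $d$-isometry $F:S_X/\{\pm1\}\to S_Y/\{\pm1\}$. In particular $\dim Y\ge2$. The quotient maps $p_X,p_Y$ of the two spheres are connected double coverings, and all these spaces are locally path connected.

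We first lift $F\circ p_X$ through $p_Y$. If $\dim X\ge3$, a lift exists because $S_X$ is simply connected. If $\dim X=2$, then $p_X$ sends a generator of $\pi_1(S_X)$ to a square. Every square lies in the index-two subgroup determined by $p_Y$, so the lifting criterion again applies. We obtain a continuous map $g:S_X\to S_Y$ with $g(x)=\pm f(x)$ for all $x$.

We have $g(-x)=\pm g(x)$, and the sign is constant by connectedness. If $g$ were even, it would induce a continuous section of the connected double covering $p_Y$, which is impossible. So $g$ is odd, and hence surjective.

Suppose that $\|x-x'\|<\|x+x'\|$. Let $z$ run along the arc from $x$ to $x'$ obtained by normalizing the segment $[x,x']$. The monotonicity lemma for normed planes [19] says that $\|x-z\|$ is nondecreasing as $z$ moves along the unit circle from $x$ to $-x$. Applied to both $x$ and $-x$, it gives
$$\|x-z\|\le\|x-x'\|<\|x+x'\|\le\|x+z\|.$$
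By (2), the continuous function $z\mapsto\|g(x)+g(z)\|-\|g(x)-g(z)\|$ has no zero on the arc. It equals $2$ at $z=x$, so it is positive at $z=x'$. Using (2) again,
$$\|g(x)-g(x')\|=\|x-x'\|,\qquad\|g(x)+g(x')\|=\|x+x'\|.$$

If $\|x-x'\|>\|x+x'\|$, apply this to $-x'$ and use that $g$ is odd. If the two norms are equal, the conclusion is immediate from (2). So $g$ is a surjective isometry. ∎

One natural question is not settled here. Is every surjective isometry $S_X/G\to S_Y/G$, for the metric $d$ alone, induced by a symmetry?

## References

1. L. Arambašić, A. Guterman, B. Kuzma, R. Rajić, S. Zhilina, *What does Birkhoff–James orthogonality know about the norm?*, arXiv:2109.09414.
2. V. Bargmann, *Note on Wigner's theorem on symmetry operations*, J. Math. Phys. 5 (1964), 862–868.
3. A. Blanco, A. Turnšek, *On maps that preserve orthogonality in normed spaces*, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006), 709–716.
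4. L. Cheng, Y. Dong, W. Zhang, *On stability of nonlinear non-surjective ε-isometries of Banach spaces*, J. Funct. Anal. 264 (2013), 713–734.
5. D. Dai, H. Que, L. Sun, B. Zheng, *On a universal inequality for approximate phase isometries*, Acta Math. Sci. 44 (2024).
6. Y. Enami, D. Hirota, I. Matsuzaki, T. Miura, *Globalization of local sign structures for phase-isometries on uniform algebras*, arXiv:2606.22320.
7. Gy. P. Gehér, *An elementary proof for the non-bijective version of Wigner's theorem*, Phys. Lett. A 378 (2014), 2054–2057.
8. J. Gevirtz, *Stability of isometries on Banach spaces*, Proc. Amer. Math. Soc. 89 (1983), 633–636.
9. D. H. Hyers, S. M. Ulam, *On approximate isometries*, Bull. Amer. Math. Soc. 51 (1945), 288–292.
10. X. Huang, J. Liu, S. Wang, *The Wigner property of smooth normed spaces*, Bull. Aust. Math. Soc. (2024).
11. X. Huang, D. Tan, *Min-phase-isometries and Wigner's theorem on real normed spaces*, Results Math. 77 (2022).
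12. *Min-phase-isometries on complex normed spaces*, by Huang and coauthors, as cited in arXiv:2607.27646.
13. D. Ilišević, M. Omladič, A. Turnšek, *Phase-isometries between normed spaces*, Linear Algebra Appl. 612 (2021), 99–111.
14. D. Ilišević, A. Turnšek, *On Wigner's theorem in smooth normed spaces*, Aequationes Math. 94 (2020), 1257–1267.
15. D. Ilišević, A. Turnšek, *Nonlinear Birkhoff–James orthogonality preservers in smooth normed spaces*, J. Math. Anal. Appl. 511 (2022).
16. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
17. Gy. Maksa, Zs. Páles, *Wigner's theorem revisited*, Publ. Math. Debrecen 81 (2012), 243–249.
18. P. Mankiewicz, *On extension of isometries in normed linear spaces*, Bull. Acad. Polon. Sci. 20 (1972), 367–371.
19. H. Martini, K. J. Swanepoel, G. Weiß, *The geometry of Minkowski spaces – a survey. Part I*, Expo. Math. 19 (2001), 97–142.
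20. M. Omladič, P. Šemrl, *On non linear perturbations of isometries*, Math. Ann. 303 (1995), 617–628.
21. OpenAI, *A positive solution to Tingley's problem*, preprint, September 23, 2026.
22. J. Rätz, *On Wigner's theorem: remarks, complements, comments, and corollaries*, Aequationes Math. 52 (1996), 1–9.
23. P. Šemrl, J. Väisälä, *Nonsurjective nearisometries of Banach spaces*, J. Funct. Anal. 198 (2003), 268–278.
24. D. Tan, X. Huang, *Phase-isometries on real normed spaces*, J. Math. Anal. Appl. 488 (2020); arXiv:1905.01637.
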